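\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true, citecolor=black]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\one}{\mathbf 1}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Lip}{\operatorname{Lip}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theo}{Theorem}
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}[cor]{Lemma}
\newtheorem{prop}[cor]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[cor]{Remark}
\numberwithin{equation}{section}

\title[The divergence set in the Pinsky phenomenon]
{The size of the divergence set in the\\ Pinsky phenomenon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a closed Riemannian three-manifold, the eigenfunction expansion of a
piecewise smooth function converges away from the jumps, except on a set of
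Hausdorff dimension at most one. We prove this and show that it is sharp:
every closed three-manifold carries a smooth metric for which the expansion
of the indicator of a ball diverges at every point of a curve. Thus, unlike
in Euclidean space, divergence need not come from focusing. In every dimension
$n\geq 2$ we obtain the same sharp bound for the set of $x$ at which the
spectral function $E_\lambda(x,y)$ is not $o(\lambda^{n-1})$. It follows that
the hypothesis on geodesic loops in Safarov's off-diagonal estimate cannot be
dropped.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a smooth, closed, connected Riemannian manifold of dimension
$n\geq 2$, and put $P=-\Delta_g$. Choose a real orthonormal basis with
$P\varphi_j=\lambda_j^2\varphi_j$, and write
$$
E_\lambda f=\sum_{\lambda_j\leq\lambda}\langle f,\varphi_j\rangle\varphi_j,
\qquad
E_\lambda(x,y)=\sum_{\lambda_j\leq\lambda}\varphi_j(x)\varphi_j(y).
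$$
We call $f$ \emph{piecewise smooth} if it is a finite sum
$\sum_i\phi_i\one_{\Omega_i}$, where $\phi_i\in C^\infty(M)$ and the
$\Omega_i$ are domains with smooth boundary. Its jumps lie on
$H=\bigcup_i\partial\Omega_i$.

In dimension three, $E_\lambda f(x)$ can diverge at a point where $f$ is
smooth. This is the \emph{Pinsky phenomenon} \cite{Pinsky,PT}, and the basic
example is the indicator of a ball, evaluated at the center. For Fourier
integrals on $\R^3$ the cause is focusing \cite{Kahane,PT}. Divergence at
$x\notin H$ requires a set of normals to $H$ of positive measure to pass
through $x$, and this leaves only countably many possible points. On a
closed manifold the eigenvalues may cluster, and the known convergence
theorems need further hypotheses.

This article answers two questions for general closed manifolds: how large
the divergence set can be, and whether focusing is the only cause of
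divergence. We treat at the same time the parallel questions for
H\"ormander's bound \cite{Ho68}
\begin{equation}\label{e:hor}
E_\lambda(x,y)=O(\lambda^{n-1}),\qquad x\neq y.
\end{equation}

\begin{theo}\label{t:main}
\begin{enumerate}
\item Let $n=3$ and let $f$ be piecewise smooth. Then
$E_\lambda f(x)\to f(x)$ for all $x\in M\setminus H$ outside a set of
Hausdorff dimension at most one.
\item Let $n\geq2$ and $y\in M$. Then $E_\lambda(x,y)=o(\lambda^{n-1})$ for
all $x$ outside a set of Hausdorff dimension at most one.
\end{enumerate}
\end{theo}

Both parts are special cases of a statement about distributions, as shown
in Section~\ref{s:consequences}. Let $\Pi_m=\one_{[m,m+1)}(\sqrt P)$.
Throughout, $\|\cdot\|$ is the $L^2$ norm.

\begin{theo}\label{t:general}
Let $v\in\mc D'(M)$ satisfy $\|\Pi_mv\|\leq C(1+m)^s$, and suppose that
$\nu:=s+\frac{n-1}{2}\geq0$. There is a set $Z\subset M$ of Hausdorff
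dimension at most one such that
$$
E_\lambda v(x)=v(x)+o(\lambda^\nu),\qquad
x\notin Z\cup\operatorname{sing\,supp}v.
$$
\end{theo}

Most of the paper is devoted to showing that dimension one is attained, on
every manifold.

\begin{theo}\label{t:sharp}
Let $M$ be a smooth, closed, connected manifold of dimension $n\geq2$. There
are an embedded closed $n$-ball $X\subset M$ and a point $y\notin X$ with the
following property. For any sequence of Lipschitz curves
$\gamma_i:[0,1]\to X$ there is a smooth metric $g$ on $M$ such that
\begin{equation}\label{e:sharp}
\limsup_{\lambda\to\infty}\lambda^{1-n}|E_\lambda(x,y)|>0
\quad\text{for every }x\in\textstyle\bigcup_i\gamma_i([0,1]).
\end{equation}
If $n=3$, there is also a geodesic ball $B$ centered at $y$, with smooth
boundary and with $\overline B\cap X=\emptyset$, such that
$E_\lambda\one_B(x)$ has no limit at any of these points $x$.

When $M=S^n$, the metric can be taken conformal to the round one and
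arbitrarily close to it in $C^\infty$.
\end{theo}

Following \cite{Saf88,CH}, put
$$
\mc L(x,y)=\{\theta\in S_xM\mid \exp_x(t\theta)=y\text{ for some }t>0\}.
$$
The points $x,y$ are \emph{mutually non-focal} if $\mc L(x,y)$ has measure
zero, and $x$ is \emph{non self-focal} if $\mc L(x,x)$ has measure zero.

\begin{cor}\label{c:nonfocal}
Every closed connected manifold of dimension $n\geq 2$ has a smooth metric and
mutually non-focal points $x\ne y$ with $E_\lambda(x,y)\neq o(\lambda^{n-1})$.
If $n=3$, one can arrange in addition that $E_\lambda\one_B(x)$ diverges,
although the normal geodesics of $\partial B$ through $x$ form a set of
measure zero.
\end{cor}

\begin{rem}
We make no claim about points of $H$, or about sharpness for real analytic
metrics. For piecewise smooth $f$ and $n\geq4$, Theorem~\ref{t:general} gives
$E_\lambda f(x)=o(\lambda^{(n-3)/2})$ off $H$ and a set of dimension at most
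one. It does not determine the size of the divergence set in those dimensions.
\end{rem}

\subsection{Relation with previous results}

Kahane \cite{Kahane} related divergence in $\R^3$ to the geometry of the jump
surface, and showed that among real analytic surfaces it singles out
spheres. Pinsky--Taylor \cite{PT} developed the wave equation approach to the
problem. Brandolini--Colzani \cite{BC} treated compact surfaces, and Taylor
\cite{Ta99,Ta01} treated tori and other compact manifolds under additional
spectral or geometric hypotheses. We know of no earlier sharp bound for the
divergence set on a general three-manifold, and of no earlier example of
divergence without focusing there. Almost everywhere summability of rough
functions is a different question. See \cite{BR1,BR2} for recent work on it,
in which conformal perturbations are also used to produce divergence.

Safarov \cite{Saf88} improved \eqref{e:hor} to $o(\lambda^{n-1})$ when $x,y$
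are mutually non-focal and at least one of them is non self-focal.
Canzani--Hanin \cite{CH} made this uniform up to the diagonal. The first
hypothesis is natural, as antipodal points of the sphere show.
Corollary~\ref{c:nonfocal} shows that the second cannot be omitted.

The closest unconditional result is due to Dimakis \cite{Dimakis}. For fixed
$y$ and almost every $x$, he proves $E_\lambda(x,y)=O(\lambda^{n/2+\e})$ for
$n\geq3$, and $O(\lambda^{5/6+\e})$ for $n=2$. In particular the exceptional
set in Theorem~\ref{t:main}(2) has measure zero. Our proof of
Theorem~\ref{t:general} is close to his argument for $n=2$: it passes to
maximal functions on unit spectral windows and applies Sogge's $L^p$ estimate.
The main new contribution is the construction in Theorem~\ref{t:sharp}.

\subsection{Comments on the proof}

The $m$-th spectral window can contribute at top order only on a bounded
number of balls of radius $1/m$. This gives Theorem~\ref{t:general}. Since
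$\sum 1/m=\infty$, such balls can still cover a curve infinitely often, and
Theorem~\ref{t:sharp} realizes this possibility.

We work with metrics that are round outside a few tiny obstacles. Beams along
the unobstructed great circles through a point $x$ combine to give very
accurate quasimodes, which approximate the zonal harmonics at $x$. The
obstructed directions contribute to the value at $x$ at most a constant times
the square root of their measure. This principle appears in Sogge--Zelditch
\cite{SZ02} and, in terms of defect measures, in Galkowski \cite{Ga}. We prove
the form we need in Lemma~\ref{l:delta}.

We then split the eigenvalue clusters by a small perturbation, in the spirit
of Weinstein \cite{We}. The conformal factor is built from the interference
pattern of the waves issuing from $y$ and from a point $x_k$ of the curve. As
in Bragg reflection from a hologram, this pattern couples the two waves at
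frequency $k$ and has little effect at other frequencies. We can therefore
superpose the patterns for many $k$ while $x_k$ travels along the whole curve.
Finally, we replace the pattern by bumps much smaller than the wavelength.
They act in the same way at the current frequencies but obstruct very few
great circles, so the construction can be repeated.

\section{Consequences of Theorems~\ref{t:general} and \ref{t:sharp}}
\label{s:consequences}

The standard results (A1)--(A5) used below are stated in
Appendix~\ref{a:standard}.

\subsection{Proof of Theorem~\ref{t:main} from Theorem~\ref{t:general}}

The next bound is of Kuznecov type; compare \cite{Ze92}. We give a short proof
by an energy estimate, as in \cite{KTZ}.

\begin{lem}\label{l:kuz}
If $f$ is piecewise smooth, then $\|\Pi_mf\|\leq C/m$ for $m\geq1$.
\end{lem}

\begin{proof}
We may take $f=\phi\one_\Omega$. Let $(t,z)$ be Fermi coordinates near
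$H=\partial\Omega$, with $\partial_t$ pointing outward. Then
$P=-\partial_t^2-b\partial_t+P_t$, with $P_t$ tangential. For $W=\Pi_mW$ and
a smooth density $\omega$ on $H$, put $F(t)=\int_HW(t,\cdot)\,\omega$. We have
$$
F''+m^2F=G:=\int_H\big(-(P-m^2)W-b\partial_tW+P_tW\big)\,\omega .
$$
Moving $P_t$ onto $\omega$ gives $\|G\|_{L^2(dt)}\leq Cm\|W\|$. The energy
$e=(|F'|^2+m^2|F|^2)^{1/2}$ satisfies $|e'|\leq|G|$ and
$\|e\|_{L^2(dt)}\leq Cm\|W\|$. Hence
\begin{equation}\label{e:trace}
|F'(0)|+m|F(0)|\leq Cm\|W\|.
\end{equation}
Now let $u=\Pi_mu$ and $W=P^{-1}u$, so that $\|W\|\leq m^{-2}\|u\|$. By
Green's formula,
$$
\int_\Omega\phi u=\int_\Omega(P\phi)W+\int_H(W\partial_t\phi-\phi\,\partial_tW).
$$
By \eqref{e:trace}, this is $O(m^{-1}\|u\|)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
For (1), apply Theorem~\ref{t:general} to $v=f$ with $s=-1$ and $\nu=0$. For
(2), apply it to $v=\delta_y$. By (A1) we may take $s=\frac{n-1}2$, so
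$\nu=n-1$.
\end{proof}

\subsection{Proof of Corollary~\ref{c:nonfocal} from Theorem~\ref{t:sharp}}

\begin{lem}\label{l:countable}
Fix a smooth metric and $y\in M$. For all but countably many $x$, both
$\mc L(y,x)$ and $\mc L(x,y)$ have measure zero.
\end{lem}

\begin{proof}
Fix $x$ and consider the solutions $(t,\theta)\in(0,\infty)\times S_yM$ of
$\exp_y(t\theta)=x$. Given one solution, choose a function vanishing at $x$
whose differential does not vanish on the velocity of the geodesic there. By
the implicit function theorem, the nearby solutions lie on a smooth graph
$t=\tau(\theta)$. Countably many such graphs contain all solutions.

For each graph, let $A=\{\theta\mid\exp_y(\tau(\theta)\theta)=x\}$. At a
Lebesgue density point of $A$, the differential of
$\theta\mapsto\exp_y(\tau(\theta)\theta)$ vanishes, so $\tau(\theta)$ is a
conjugate time. Let $\mc L_T(y,x)$ be the set of directions that reach $x$ by
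time $T$. We have shown that almost all of them reach $x$ at a conjugate time
in $(0,T]$. By (A5), for distinct points $x_1,\dots,x_N$,
$$
\sum_i|\mc L_T(y,x_i)|\leq C_T|S_yM|.
$$
Hence $\mc L(y,x)$ is null for all but countably many $x$.

Finally, $\mc L(x,y)$ is the union of the images of the sets $A$ under the
maps $\theta\mapsto-\partial_t\exp_y(t\theta)|_{t=\tau(\theta)}$. These maps
are locally Lipschitz, so $\mc L(x,y)$ is null whenever $\mc L(y,x)$ is.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:nonfocal}]
Apply Theorem~\ref{t:sharp} to a nonconstant curve. Its image is uncountable,
so it contains a point $x$ for which the conclusion of
Lemma~\ref{l:countable} holds. The normal geodesics of $\partial B$ are the
geodesics through $y$, which gives the last assertion.
\end{proof}

\section{Large values of spectral clusters -- Proof of Theorem~\ref{t:general}}

Define
$$
V_m(x)=\sup_{m\leq\tau<m+1}|u_\tau(x)|,\qquad
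u_\tau=\one_{[m,\tau]}(\sqrt P)v .
$$

\begin{lem}\label{l:balls}
For each $0<\e<1$ there is $C_\e$ such that, for all $m\geq1$, the set
$\{V_m>\e m^\nu\}$ is covered by $C_\e$ balls of radius $1/m$.
\end{lem}

\begin{proof}
By orthogonality,
$\|u_\tau-u_{\tau'}\|^2=\big|\|u_\tau\|^2-\|u_{\tau'}\|^2\big|$. Divide
$[0,\|\Pi_mv\|^2]$ into $q$ equal intervals. For each interval containing a
value $\|u_\tau\|^2$, select one such $u_\tau$. Every $u_\tau$ is then within
$q^{-1/2}\|\Pi_mv\|$ in $L^2$ of a selected function. By (A1), if $q=q(\e)$ is
large, it is within $\e m^\nu/2$ of that function in $L^\infty$.

It therefore suffices to cover $\{|u|>\e m^\nu/2\}$ for each of the at most
$q$ selected functions $u$. By (A1), $|u|>\e m^\nu/4$ on the ball of radius
$c\e/m$ about any point of this set, and we may take $c\leq1/2$. If the set
contains $N$ points at mutual distances at least $1/m$, then (A2) gives
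$$
N\,\e^{p+n}m^{p\nu-n}\leq C\|u\|_{L^p}^p\leq Cm^{p\nu-n}.
$$
Thus $N\leq C\e^{-p-n}$, and a maximal such family gives the cover.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:general}]
Let $Z=\bigcup_{i\geq2}\limsup_m\{V_m>m^\nu/i\}$. Since
$\sum m^{-\alpha}<\infty$ for $\alpha>1$, Lemma~\ref{l:balls} shows that $Z$
has zero $\alpha$-dimensional Hausdorff measure for each $\alpha>1$. For
$x\notin Z$ we have $V_m(x)=o(m^\nu)$.

Suppose also that $v$ is smooth on $B(x,3r)$. Choose an even Schwartz function
$\rho$ with $\int\rho=1$ and $\supp\hat\rho\subset(-r,r)$, and put
$\Theta_\lambda=\one_{[-\lambda,\lambda]}*\rho$. By (A3),
$\Theta_\lambda(\sqrt P)v(x)$ is unchanged if $v$ is replaced by a smooth
function equal to $v$ on $B(x,2r)$. Hence
$\Theta_\lambda(\sqrt P)v(x)\to v(x)$.

On $[m,m+1)$, the supremum and the total variation of
$\one_{[0,\lambda]}-\Theta_\lambda$ are at most $C_N(1+|m-\lambda|)^{-N}$, for
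every $N$. Summation by parts in each window gives
$$
|E_\lambda v(x)-\Theta_\lambda(\sqrt P)v(x)|
\leq C_N\sum_{m\geq0}(1+|m-\lambda|)^{-N}V_m(x)=o(\lambda^\nu).\qedhere
$$
\end{proof}

\section{Spectral and geometric preliminaries}

\subsection{Spectral preliminaries}

The first lemma finds a large off-diagonal entry of a spectral projection. It
requires no information about individual eigenvalues.

\begin{lem}\label{l:interval}
Let $T$ be self-adjoint, and let $a,b$ be in its domain. Suppose that, for
some $A,c,\delta>0$,
$$
\|Ta\|\leq A\delta,\qquad \|Tb\|\leq A\delta,\qquad
|\langle Tb,a\rangle|\geq c\delta .
$$
Put $R=2A^2/c$. Then there is an interval $J\subset[-R\delta,R\delta]$ with
$|\langle\one_J(T)b,a\rangle|\geq c/(4R)$.
\end{lem}

\begin{proof}
We have $\|\one_{\{|T|>R\delta\}}a\|\leq A/R$. Hence
$|\langle T\one_{\{|T|>R\delta\}}b,a\rangle|\leq c\delta/2$, and so
$|\langle T\one_{\{|T|\leq R\delta\}}b,a\rangle|\geq c\delta/2$. Now use
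$$
T\one_{\{|T|\leq R\delta\}}
=\int_0^{R\delta}\big(\one_{(t,R\delta]}(T)-\one_{[-R\delta,-t)}(T)\big)\,dt.
\qedhere
$$
\end{proof}

Let $\sigma\in C^\infty(M)$ be real. Multiplication by $e^{n\sigma/2}$ is
unitary from $L^2(e^{2\sigma}g)$ to $L^2(g)$, and it conjugates
$-\Delta_{e^{2\sigma}g}$ to
\begin{equation}\label{e:conf}
P^\sigma=e^{-\sigma}\Big(P+\tfrac{n-2}2\Delta_g\sigma
+\tfrac{(n-2)^2}4|\nabla\sigma|^2\Big)e^{-\sigma}.
\end{equation}
In particular, the spectral projections of the two operators have the same
kernels at pairs of points where $\sigma=0$. For $\|\sigma\|_{C^2}\leq1$,
\begin{equation}\label{e:Q}
P^\sigma=P+Q(\sigma)+O_{H^2\to L^2}(\|\sigma\|_{C^2}^2),\qquad
Q(\sigma)=-\sigma P-P\sigma+\tfrac{n-2}2(\Delta_g\sigma).
\end{equation}

\subsection{Admissible metrics}

On the round sphere $S^n\subset\R^{n+1}$, let $\Lambda_k=k(k+n-1)$ and let
$\mc H_k$ be the corresponding eigenspace. Put
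$w_k=\dim\mc H_k/|S^n|$, so that $w_k\sim c_nk^{n-1}$. Write $d_x$ for the
round distance from $x$. Here and below, $c_n$ and $C_n$ denote positive
constants depending only on $n$.

Let $e_1,e_2,e_3$ be orthonormal. Put $r_*=\pi/N_*$ and
$$
X=\overline B(e_1,r_*),\qquad y=e_2,\qquad K=X\cup\{y\},\qquad U=B(e_3,r_*).
$$
Fix the integer $N_*$ so large that on $U$, for all $x,x'\in X$,
\begin{equation}\label{e:geom}
\tfrac\pi4\leq d_x,d_y\leq\tfrac{3\pi}4,\qquad
|\nabla d_x\cdot\nabla d_y|\leq\tfrac1{10},\qquad
|\nabla d_x-\nabla d_{x'}|\leq 2d(x,x')\leq\tfrac1{40}.
\end{equation}

An \emph{obstacle} is a round ball $B(p,r)$ with $p\in U\cup\{-e_3\}$ and
$r\leq r_*$. The doubled ball $B(p,2r)$ is at distance at least $1$ from
$K\cup(-K)$. For $x\in S^n$, let $S_x=S^n\cap x^\perp$, with its rotation
invariant probability measure $d\theta$. Let $\mc C_{x,\theta}$ be the great
circle through $x$ and $\theta\in S_x$. There is $C_0=C_0(n)$ such that
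\begin{equation}\label{e:shadow}
|\{\theta\in S_x\mid\mc C_{x,\theta}\cap B(p,2r)\neq\emptyset\}|
\leq C_0r^{n-1},\qquad x\in K.
\end{equation}

Let $\eta>0$ be a small constant depending only on $n$. It is fixed in
Section~\ref{s:construct}, and the constants $c_n,C_n$ never depend on it.
Choose $r_0\leq r_*$ with $C_0r_0^{n-1}<\eta$, and identify
$S^n\setminus B(-e_3,r_0/2)$ with an embedded closed ball in $M$. In this way
$X$, $y$ and $U$ are located in $M$.

A smooth metric on $M$ is \emph{admissible} if there are finitely many
obstacles $B(p_i,r_i)$, including $B(-e_3,r_0)$, such that
\begin{equation}\label{e:adm}
C_0\sum_ir_i^{n-1}<\eta
\end{equation}
and the metric is round on $S^n\setminus\bigcup_iB(p_i,r_i)$. A partition of
unity gives an admissible metric $g_0$ with the single obstacle
$B(-e_3,r_0)$. If $M=S^n$, we take $g_0$ round.

\section{Zonal quasimodes on the unobstructed great circles}

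In this section and the next we fix an admissible metric $g$, and
$P=-\Delta_g$. Constants other than $c_n,C_n$ may depend on $g$ and on its
obstacles.

\begin{lem}\label{l:modes}
There are real functions $a_{x,k}\in C^\infty(M)$, for $x\in K$ and $k\geq1$,
all supported in a compact set $\Sigma$ near which $g$ is round, such that the
following hold uniformly in $x,x'\in K$ as $k\to\infty$.
\begin{enumerate}
\item $\|a_{x,k}\|\leq1$, $a_{x,k}(x)\geq(1-\eta)w_k^{1/2}$, and
$\|a_{x,k}\|_{C^N}\leq C_Nk^{N+n}$. Moreover,
$(P-\Lambda_k)a_{x,k}=O(k^{-\infty})$ in $C^\infty(M)$.
\item $\|a_{x,k}-a_{x',k}\|\leq2\eta^{1/2}+k\,d(x,x')$.
\item On $U$ we have $a_{x,k}=\Re(\alpha_{x,k}e^{ikd_x})$. The amplitudes
$\alpha_{x,k}$ vanish off $\Sigma$, and their derivatives of each order are
uniformly bounded. Also $|\alpha_{x,k}|\leq C_n+o(1)$ on $U$, and
$|\alpha_{x,k}|\geq c_n-o(1)$ outside a subset of $U$ of round volume at most
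$C_n\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
For a smooth, real, even function $\psi$ on $S_x$, define
$$
Z^\psi_{x,k}(z)=w_k^{1/2}\int_{S_x}\psi(\theta)\,(z\cdot x+iz\cdot\theta)^k\,d\theta .
$$
This is a real element of $\mc H_k$. For $\psi=1$ it is the zonal harmonic
$Z_{x,k}$ of $L^2$ norm one.

If $\zeta,\zeta'\in\mathbb C^{n+1}$ are null vectors, then
$\int_{S^n}(z\cdot\zeta)^k(z\cdot\overline{\zeta'})^k\,dz$ is a fixed positive
multiple of $(\zeta\cdot\overline{\zeta'})^k$. To see this, replace the
spherical integral by a Gaussian one and use Wick's formula. Thus
$\|Z^\psi_{x,k}\|^2$ is a quadratic form in $\psi$ whose kernel is a multiple
of $(1+\theta\cdot\theta')^k\geq0$. The row integrals of the kernel are
constant, and they equal $1$ because $\|Z_{x,k}\|=1$. Schur's test gives
\begin{equation}\label{e:schur}
\|Z^\psi_{x,k}\|_{L^2(S^n)}\leq\|\psi\|_{L^2(S_x)}.
\end{equation}

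Choose $0\leq\psi(x,\theta)\leq1$, smooth in $(x,\theta)$ and even in
$\theta$, as follows. It equals $0$ if $\mc C_{x,\theta}$ meets some
$B(p_i,3r_i/2)$, and equals $1$ if $\mc C_{x,\theta}$ misses every
$B(p_i,2r_i)$. By \eqref{e:shadow} and \eqref{e:adm}, for $x\in K$ we have
$\psi(x,\cdot)=1$ outside a set of measure at most $\eta$. Choose a smooth
function $0\leq\vartheta\leq1$ on $S^n$ that vanishes near the closed
obstacles and equals $1$ outside $\bigcup_iB(p_i,5r_i/4)$. Put
$$
a_{x,k}=\vartheta Z^{\psi(x,\cdot)}_{x,k},\qquad\Sigma=\supp\vartheta,
$$
and extend $a_{x,k}$ by zero to $M$.

We have $|z\cdot x+iz\cdot\theta|=\cos d(z,\mc C_{x,\theta})$. So
$Z^\psi_{x,k}$ and its derivatives are exponentially small where
$\vartheta\neq1$. Together with \eqref{e:schur}, this proves (1).

A rotation by the angle $d(x,x')$ in a plane takes $Z_{x,k}$ to $Z_{x',k}$.
Its generator has norm at most $k$ on $\mc H_k$, so
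$\|Z_{x,k}-Z_{x',k}\|\leq k\,d(x,x')$. Applying \eqref{e:schur} to $1-\psi$
gives (2).

For (3), write $z=x\cos r+\omega\sin r$, with $r=d_x(z)$ and $\omega\in S_x$.
Put $t=\omega\cdot\theta$. Take a smooth function $\chi_+$, supported in
$t>-1/2$, with $\chi_+(t)+\chi_+(-t)=1$. Since $\psi$ is even, the
representation in (3) holds with
$$
\alpha_{x,k}=2\vartheta w_k^{1/2}\int_{S_x}\psi(x,\theta)\chi_+(t)
\big(1-ie^{-ir}(1-t)\sin r\big)^k\,d\theta .
$$
By \eqref{e:geom}, on the support of $\chi_+$ the base of the power has
squared modulus $1-(1-t^2)\sin^2r\leq e^{-(1-t)/4}$.

Rotate $\theta$, locally smoothly in $z$, so that $t$ becomes independent of
$z$. A derivative of order $N$ of the integrand is then bounded by
$C_N(1+k(1-t))^Ne^{-k(1-t)/8}$. The integral of this bound is
$O(k^{-(n-1)/2})$, which proves the derivative estimates. Finally, rescale
$\theta-\omega$ by $k^{-1/2}$ and evaluate the limiting Gaussian integral.
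This gives, uniformly,
$$
|\alpha_{x,k}|=c_n\vartheta(z)\psi(x,\omega)(\sin r)^{-(n-1)/2}+o(1).
$$
If $\mc C_{x,\omega}$ misses all doubled obstacles, then
$\psi(x,\omega)=\vartheta(z)=1$. The remaining $z$ fill a volume of at most
$C_n\eta$, and (3) follows.
\end{proof}

The next lemma says that point evaluation on a narrow spectral window is
almost the pairing with $a_{x,k}$.

\begin{lem}\label{l:delta}
Let $k$ be sufficiently large, depending on $g$. Let $\sigma$ be supported in
$\overline B(e_3,2r_*)$, with $\|\sigma\|_{C^{2n+2}}\leq k^{-3n-3}$. Put
$P'=P^\sigma$ and $F'_j=\one_{[\Lambda_j-1,\Lambda_j+1]}(P')$. Then
$$
\|w_k^{-1/2}F_k'\delta_x-a_{x,k}\|\leq C_n\eta^{1/2},\qquad x\in K.
$$
\end{lem}

\begin{proof}
Let $|j-k|\leq\sqrt k$. By Lemma~\ref{l:modes}(1) and \eqref{e:conf},
$(P'-\Lambda_j)a_{x,j}=O(1/k)$ in $H^{2n}$. The spectral theorem gives
$$
\|(1+P')^n(1-F_j')a_{x,j}\|\leq\|(1+P')^n(P'-\Lambda_j)a_{x,j}\|=O(1/k).
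$$
Since $P'$ is close to $P$, the norm $\|(1+P')^n\cdot\|$ is uniformly
equivalent to the $H^{2n}$ norm. By Sobolev embedding, for large $k$,
\begin{equation}\label{e:lower}
\|F_j'\delta_x\|\geq\langle F_j'\delta_x,a_{x,j}\rangle
=(F_j'a_{x,j})(x)\geq(1-2\eta)w_j^{1/2}.
\end{equation}

We obtain a matching upper bound by comparison with the sphere. Fix an even
Schwartz function $\rho\geq0$ with $\rho(0)=1$ and
$\supp\hat\rho\subset(-r_*,r_*)$. Put
$$
h(\tau)=\rho(\tau-\sqrt{\Lambda_k})+\rho(\tau+\sqrt{\Lambda_k}),\qquad
\rho_j=\rho(\sqrt{\Lambda_j}-\sqrt{\Lambda_k}).
$$
The perturbed metric is round on $B(x,r_*)$. By (A3), the kernel
$h(\sqrt{P'})(x,x)$ therefore has the same value as on the round sphere. The
windows defining the $F_j'$ are disjoint, and $h\geq0$. Consequently
$$
\sum_{|j-k|\leq\sqrt k}(\rho_j-C/k)_+\|F_j'\delta_x\|^2
\leq h(\sqrt{P'})(x,x)=\sum_{|j-k|\leq\sqrt k}\rho_jw_j+o(w_k).
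$$
Insert \eqref{e:lower} for $j\neq k$. Since $\rho_k=1$ and
$\sum_{|j-k|\leq\sqrt k}\rho_jw_j\leq C_nw_k$, we get
$\|F_k'\delta_x\|^2\leq(1+C_n\eta)w_k$ for large $k$. With \eqref{e:lower} for
$j=k$, this gives
$$
\|w_k^{-1/2}F_k'\delta_x-a_{x,k}\|^2\leq(1+C_n\eta)-2(1-2\eta)+1.\qedhere
$$
\end{proof}

\section{Coupling two families of quasimodes}

Put $F_l=\one_{[\Lambda_l-1,\Lambda_l+1]}(P)$.

\subsection{Nonresonant waves}

\begin{lem}\label{l:ibp}
Let $A\in C_c^\infty(U)$ be supported in $\Sigma$, let $\Psi$ be a smooth real
function on $U$, and let $k,l,\kappa\geq1$. Suppose that
$q=|\nabla\Psi|^2-l^2$, computed in the round metric, satisfies
$$
|q|\geq k\kappa,\qquad\|q\|_{C^4}\leq C_nk\kappa,\qquad
\|\nabla\Psi\|_{C^4}\leq C_n(k+l).
$$
Then, with $t=(k+l)/(k\kappa)$,
$$
\|F_l(Ae^{i\Psi})\|\leq C\|A\|_{C^4}\Big(\frac{1+t}{k\kappa}+t^2\Big).
$$
\end{lem}

\begin{proof}
For $W$ supported in $\supp A$ we have
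$(P-\Lambda_l)(We^{i\Psi})=(qW+\mc RW)e^{i\Psi}$, where
$$
\mc RW=-2i\nabla\Psi\cdot\nabla W-iW\Delta\Psi-\Delta W-(n-1)lW .
$$
Take $W=A/q$ and put $\mc TA=\mc R(A/q)$. Since $\|F_l(P-\Lambda_l)\|\leq1$,
$$
\|F_l(Ae^{i\Psi})\|\leq\|A/q\|+\|F_l((\mc TA)e^{i\Psi})\|.
$$
Apply this twice, and use $\|\mc TA\|_{C^j}\leq Ct\|A\|_{C^{j+2}}$ for
$j\leq2$.
\end{proof}

\subsection{Superposition along a curve}

Fix a Lipschitz curve $\gamma:[0,1]\to X$. Let $L$ be a positive multiple of
$N_*$, and choose $\e>0$ with
\begin{equation}\label{e:eps}
\e\Lip(\gamma)\leq\min\big(1/80,\ \eta^{1/2}/(2L)\big).
\end{equation}
For a large parameter $k_0$, define
$$
\mc N=\{k\in[k_0,e^{1/\e}k_0]\mid k+1\in L\mathbb Z\},\qquad
x_k=\gamma\big(\e\log(k/k_0)\big).
$$
Write $a_k=a_{x_k,k}$ and $b_k=a_{y,k}$. Let $\alpha_k$ and $\beta_k$ be their
amplitudes from Lemma~\ref{l:modes}(3). From now on $o(1)$ refers to
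$k_0\to\infty$ with $g,\gamma,L,\e$ fixed, and it is uniform over $\mc N$.

We record two consequences of \eqref{e:eps}. First, for large $k_0$, every
$t\in[k_0,e^{1/\e}k_0]$ is within $L$ of some $l\in\mc N$, and then
$|\log(t/l)|\leq2L/l$. Hence
\begin{equation}\label{e:cover}
\gamma([0,1])\subset\bigcup_{l\in\mc N}\overline B(x_l,\eta^{1/2}/l).
\end{equation}
Second, using also \eqref{e:geom},
\begin{equation}\label{e:slow}
d(x_k,x_l)\leq\frac{\min(1,|\log(k/l)|)}{80}\leq\frac{|k-l|}{40\,l}.
\end{equation}

Fix $\chi\in C_c^\infty(U;[0,1])$ equal to $1$ on $B(e_3,r_*/2)$, and set
$$
\sigma=\sum_{k\in\mc N}\sigma_k,\qquad
\sigma_k=k^{-2}\Re\big(\chi\,\overline{\alpha_k}\,\beta_k\,e^{i\Phi_k}\big),
\qquad\Phi_k=k(d_y-d_{x_k}).
$$
Note that $\|\sigma\|_{L^\infty}=o(1)$.

\begin{prop}\label{p:couple}
There are $\eta_0,c_1,C_1>0$, depending only on $n$, with the following
property. Suppose that $\eta\leq\eta_0$, that $L$ is large depending on $g$,
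and that $k_0$ is large depending on $g,\gamma,L,\e$. Then for all $l\in\mc N$,
$$
\|F_lQ(\sigma)a_l\|\leq C_1,\qquad\|F_lQ(\sigma)b_l\|\leq C_1,\qquad
|\langle F_lQ(\sigma)b_l,a_l\rangle|\geq c_1.
$$
\end{prop}

\begin{proof}
By \eqref{e:Q} and Lemma~\ref{l:modes}(3),
$$
Q(\sigma_k)a_l=\sum_\pm\Re\big(A^\pm_{kl}e^{i(ld_{x_l}\pm\Phi_k)}\big),\qquad
Q(\sigma_k)b_l=\sum_\pm\Re\big(B^\pm_{kl}e^{i(ld_y\mp\Phi_k)}\big).
$$
The amplitudes are supported in $\Sigma\cap\supp\chi$. Their $C^4$ norms are
at most $C(1+l/k)^2$, with $C$ independent of $L,\e,k_0$.

Put $u=\nabla d_{x_k}$, $u'=\nabla d_{x_l}$ and $v=\nabla d_y$. For the two
kinds of phases, the function $q=|\nabla\Psi|^2-l^2$ equals, respectively,
$$
2k\big[(k\mp l)(1-u\cdot v)\pm l(v-u)\cdot(u'-u)\big]
\qquad\text{and}\qquad 2k(k\mp l)(1-u\cdot v).
$$
By \eqref{e:geom} and \eqref{e:slow},
$$
1-u\cdot v\geq\tfrac9{10},\qquad
l\,|(v-u)\cdot(u'-u)|\leq\tfrac1{10}|k-l|,\qquad
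l\,\|u'-u\|_{C^4}\leq C_n|k-l|.
$$
So Lemma~\ref{l:ibp} applies with $\kappa=|k\mp l|$ to every term except the
one with the upper sign and $k=l$.

Consider first the terms with the upper sign, $k\neq l$ and $l\leq2k$. Here
$t\leq3/\kappa$, so each contributes at most $C((k\kappa)^{-1}+\kappa^{-2})$.
As $k-l$ runs through nonzero multiples of $L$, the sum of these contributions
is at most $CL^{-2}+o(1)$. In all other nonresonant terms,
$\kappa\geq l/2$ and $t\leq3/k$. Each of those contributes $O_\e(k_0^{-2})$,
and there are $O_\e(k_0)$ of them, so their sum is $o(1)$.

The two resonant phases are $ld_{x_l}+\Phi_l=ld_y$ and
$ld_y-\Phi_l=ld_{x_l}$. In both cases $-\sigma_lP$ and $-P\sigma_l$ each
contribute a factor $-l^2$ at leading order, while the last term of
\eqref{e:Q} contributes $-\frac{n-2}2|\nabla\Phi_l|^2$. Put
$\mu_l=2+\frac{n-2}2|\nabla d_y-\nabla d_{x_l}|^2$, so that
$2\leq\mu_l\leq2n$. Then
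$$
A^+_{ll}=-\tfrac12\chi\mu_l|\alpha_l|^2\beta_l+o(1),\qquad
B^+_{ll}=-\tfrac12\chi\mu_l|\beta_l|^2\alpha_l+o(1).
$$
Therefore, up to errors of $L^2$ norm at most $CL^{-2}+o(1)$,
$$
F_lQ(\sigma)a_l=-\tfrac12F_l\big(\chi\mu_l|\alpha_l|^2b_l\big),\qquad
F_lQ(\sigma)b_l=-\tfrac12F_l\big(\chi\mu_l|\beta_l|^2a_l\big).
$$
The two upper bounds now follow from Lemma~\ref{l:modes}.

For the lower bound, Lemma~\ref{l:modes}(1) gives $F_la_l=a_l+o(1)$ in $L^2$.
On $U$ we have
$a_l^2=\frac12|\alpha_l|^2+\frac12\Re(\alpha_l^2e^{2ild_{x_l}})$. One
integration by parts removes the oscillating term, so
$$
\langle F_lQ(\sigma)b_l,a_l\rangle
=-\tfrac14\int\chi\mu_l|\alpha_l|^2|\beta_l|^2+O(L^{-2})+o(1).
$$
By Lemma~\ref{l:modes}(3), the integral is at least
$c_n(|B(e_3,r_*/2)|-C_n\eta)-o(1)$. Choose $\eta_0$ small, then $L$ large,
and then $k_0$ large.
\end{proof}

\section{Construction of the metric -- Proof of Theorem~\ref{t:sharp}}
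\label{s:construct}

Let $c_2=c_2(n)>0$ be the lower bound in Lemma~\ref{l:interval} for $A=2C_1$
and $c=c_1/2$. Let $\gamma$ be a Lipschitz curve in $X$ and let $N\geq1$. We
say that a metric $g$ has \emph{property $(\gamma,N)$} if, for every
$x\in\gamma([0,1])$, there are an integer $k\geq N$ with
$k+1\in N_*\mathbb Z$ and an interval $J\subset(\Lambda_k-2,\Lambda_k+2)$ such
that
\begin{equation}\label{e:property}
|\one_J(-\Delta_g)(x,y)|>c_2w_k/2 .
\end{equation}

This property is open in the $C^\infty$ topology. Indeed, we may adjust $J$ so
that its endpoints are not eigenvalues. By (A4), inequality
\eqref{e:property} then persists for nearby metrics and nearby $x$. Finitely
many such neighborhoods cover the curve.

\begin{prop}\label{p:step}
Suppose that $\eta$ is small enough, depending only on $n$. Let $g$ be
admissible, let $\gamma$ be a Lipschitz curve in $X$, and let $N\geq1$. There
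is a smooth function $\sigma'$, supported in $\overline B(e_3,2r_*)$ and with
$\|\sigma'\|_{C^N}\leq1/N$, such that $e^{2\sigma'}g$ is admissible and has
property $(\gamma,N)$.
\end{prop}

\begin{proof}
We may assume $N\geq2n+2$. Take $L$, $\e$ and $\sigma$ as in
Proposition~\ref{p:couple}, and let $k_0\to\infty$. In particular
$N\leq l\leq k_0^2$ for $l\in\mc N$. In this proof $D$ denotes exponents that
depend only on $n$ and $N$. Constants depending on $g,\gamma,L,\e$ are
absorbed by increasing $D$ and taking $k_0$ large.

\smallskip\noindent\emph{Step 1: concentrating the perturbation.}
Partition $U$ into $O(\tau^{-n})$ measurable cells $U_p$ of diameter at most
$\tau$, each with a marked point $p\in U_p$. Let $\varsigma_p\geq0$ be a
rescaled bump function of integral one, supported in $B(p,\tau^{n+1})$. Put
$$
\tilde\sigma=\sum_p\Big(\int_{U_p}\sigma\Big)\varsigma_p ,
$$
where all integrals use the round volume. For any Lipschitz function $W$,
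\begin{equation}\label{e:quad}
\Big|\int(\tilde\sigma-\sigma)W\Big|\leq2\tau\|\sigma\|_{L^1}\Lip(W).
\end{equation}
Let $a$ be $a_l$ or $b_l$, and let $e=F_le$ be real with $\|e\|=1$. Then
$$
\langle Q(\tilde\sigma-\sigma)a,e\rangle=\int(\tilde\sigma-\sigma)W,\qquad
W=-(Pa)e-aPe+\tfrac{n-2}2\Delta_g(ae).
$$
The function $W$ is supported in $\Sigma$, where $g$ is round. By
Lemma~\ref{l:modes}(1) and Sobolev embedding, $\Lip(W)\leq k_0^D$. Take
$\tau=k_0^{-D-1}$. Then \eqref{e:quad} gives
\begin{equation}\label{e:same}
F_lQ(\tilde\sigma)a=F_lQ(\sigma)a+o_{L^2}(1).
\end{equation}

With a larger $D$, we have $\|\tilde\sigma\|_{C^N}\leq k_0^D$. Add the balls
$B(p,\tau^{n+1})$ to the obstacles of $g$. This increases the sum in
\eqref{e:adm} by
$$
O(\tau^{-n}\tau^{n^2-1})=O(\tau).
$$
Since \eqref{e:adm} is strict, $e^{2\delta\tilde\sigma}g$ is admissible for
every $\delta$ once $k_0$ is large.

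\smallskip\noindent\emph{Step 2: quasimodes for the new metric.}
Put $\delta=k_0^{-D'}$, where $D'=D'(n,N)$ is large compared with all the
exponents $D$. Let
$$
\sigma'=\delta\tilde\sigma,\qquad P'=P^{\sigma'},\qquad
\tilde Q=Q(\tilde\sigma).
$$
Then $\|\sigma'\|_{C^N}\leq k_0^{-6n-6}$. So $\sigma'$ is as small as
required, and Lemma~\ref{l:delta} applies with $k=l$ for every $l\in\mc N$.

Let $G_l=(P-\Lambda_l)^{-1}(1-F_l)$. Its norm from $L^2$ to $H^2$ is at most
$k_0^D$, and so is the norm of $\tilde Q$ from $H^2$ to $L^2$. Define
$$
a_l'=a_l-\delta G_l\tilde Qa_l,\qquad b_l'=b_l-\delta G_l\tilde Qb_l .
$$
Then $a_l'=a_l+o(1)$ in $L^2$. By \eqref{e:Q}, Lemma~\ref{l:modes}(1) and
\eqref{e:same},
\begin{align*}
(P'-\Lambda_l)a_l'
&=(P-\Lambda_l)a_l+\delta\tilde Qa_l-\delta(1-F_l)\tilde Qa_l+O(\delta^2k_0^D)\\
&=\delta\big(F_lQ(\sigma)a_l+o(1)\big).
\end{align*}
Here we used that $\delta$ is a fixed power of $k_0$, whereas
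$(P-\Lambda_l)a_l=O(k_0^{-\infty})$. The same statements hold for $b_l'$.

By Proposition~\ref{p:couple}, the operator $T=P'-\Lambda_l$ and the vectors
$a_l',b_l'$ satisfy the hypotheses of Lemma~\ref{l:interval} with $A=2C_1$ and
$c=c_1/2$. Since $\delta\to0$, there is an interval
$J_l\subset[\Lambda_l-1,\Lambda_l+1]$ with
\begin{equation}\label{e:corr}
|\langle\one_{J_l}(P')b_l',a_l'\rangle|\geq c_2 .
\end{equation}

\smallskip\noindent\emph{Step 3: point values.}
Let $x\in\gamma([0,1])$. By \eqref{e:cover}, there is $l\in\mc N$ with
$d(x,x_l)\leq\eta^{1/2}/l$. Lemmas~\ref{l:modes}(2) and \ref{l:delta} give
$$
\|w_l^{-1/2}F_l'\delta_x-a_l'\|+\|w_l^{-1/2}F_l'\delta_y-b_l'\|
\leq C_n\eta^{1/2}.
$$
Since $\one_{J_l}(P')=F_l'\one_{J_l}(P')F_l'$, it follows from \eqref{e:corr}
that
$$
w_l^{-1}|\one_{J_l}(P')(x,y)|\geq c_2-C_n\eta^{1/2}.
$$
We now fix $\eta\leq\eta_0$ so that $C_n\eta^{1/2}<c_2/2$. The function
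$\sigma'$ vanishes at $x$ and $y$, so this is \eqref{e:property} for the
metric $e^{2\sigma'}g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
List the given curves as $\gamma^{(1)},\gamma^{(2)},\dots$, with each one
repeated infinitely often. Let $\mc F$ be the Fr\'echet space of real smooth
functions supported in $\overline B(e_3,2r_*)$, equipped with a complete
distance. Let $\mc U_j\subset\mc F$ be the open set of $\sigma$ for which
$e^{2\sigma}g_0$ has property $(\gamma^{(j)},j)$.

Call $\sigma$ admissible if $e^{2\sigma}g_0$ is. By Proposition~\ref{p:step},
every admissible $\sigma$ is a limit of admissible elements of $\mc U_j$.
Starting from any neighborhood of $\sigma=0$, we can therefore choose nested
closed balls in $\mc F$ with radii tending to zero, such that the $j$-th ball
lies in $\mc U_j$ and has an admissible center. Let $\sigma$ be their common
point, and put $g=e^{2\sigma}g_0$.

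If $x$ lies on one of the curves, then \eqref{e:property} holds for $g$ with
arbitrarily large $k$. The projection $\one_J(-\Delta_g)$ is a difference
$E_\lambda-E_{\lambda'}$ with $\lambda,\lambda'=k+O(1)$. This proves
\eqref{e:sharp}, together with the assertion about $S^n$.

Now let $n=3$ and $B=B(y,r_*)$. The metric is round near $\overline B$. The
spherical mean of $\varphi_j$ at radius $r\leq r_*$ about $y$ is the regular
solution of the radial eigenvalue equation, namely
$$
\varphi_j(y)\,\frac{\sin(\kappa_jr)}{\kappa_j\sin r},\qquad
\kappa_j=(\lambda_j^2+1)^{1/2}.
$$
Integrating over $B$, and integrating by parts in $r$, gives
$$
\langle\one_B,\varphi_j\rangle=\varphi_j(y)
\Big(-\frac{4\pi\sin r_*\,\cos(\kappa_jr_*)}{\kappa_j^2}+O(\kappa_j^{-3})\Big).
$$
Let $k$ and $J$ be as in \eqref{e:property}. For $\lambda_j^2\in J$ we have
$\kappa_j=k+1+O(1/k)$, and $(k+1)r_*\in\pi\mathbb Z$. So the factor in
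parentheses equals $\pm4\pi k^{-2}\sin r_*+O(k^{-3})$, with a sign that depends
only on $k$. By (A1), $\sum_{\lambda_j^2\in J}|\varphi_j(x)\varphi_j(y)|=O(k^2)$.
Hence
$$
|E_\lambda\one_B(x)-E_{\lambda'}\one_B(x)|
\geq2\pi c_2\sin r_*\;k^{-2}w_k-O(1/k).
$$
The right side is bounded below by a positive constant for large $k$. Thus
$E_\lambda\one_B(x)$ has no limit.
\end{proof}

\appendix
\section{Standard estimates}\label{a:standard}

The following facts hold on any smooth closed Riemannian $n$-manifold.

\begin{enumerate}
\item[(A1)] If $m\geq1$ and $u=\Pi_mu$, then
$\|u\|_{L^\infty}\leq Cm^{(n-1)/2}\|u\|$ \cite{Ho68}. Equivalently,
$\sum_{m\leq\lambda_j<m+1}\varphi_j(x)^2\leq Cm^{n-1}$. The elliptic estimate
$\|\nabla u\|_{L^\infty}\leq C(m\|u\|_{L^\infty}+m^{-1}\|Pu\|_{L^\infty})$
then gives $\|\nabla u\|_{L^\infty}\leq Cm^{(n+1)/2}\|u\|$.

\item[(A2)] If $m\geq 1$, $u=\Pi_mu$ and $p=\frac{2(n+1)}{n-1}$, then
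$\|u\|_{L^p}\leq Cm^{\frac{n-1}2-\frac np}\|u\|$ \cite{So88}.

\item[(A3)] Let $h$ be an even Schwartz function with
$\supp\hat h\subset(-r,r)$. By finite speed of propagation, the kernel
$h(\sqrt P)(x,\cdot)$ is supported in $B(x,r)$ and depends only on the metric
in that ball \cite{CGT}.

\item[(A4)] Let $J$ be a bounded interval whose endpoints are not eigenvalues
of $-\Delta_g$. Then the kernel of $\one_J(-\Delta_{g'})$ depends continuously,
in the uniform norm, on $g'$ in a $C^\infty$ neighborhood of $g$. This follows
from the resolvent formula for the projection \cite[Chapter~IV]{Kato} and
elliptic regularity.

\item[(A5)] For each $T>0$ there is $C_T$ such that every unit speed geodesic
has at most $C_T$ conjugate times in $(0,T]$. This follows from the Morse index
theorem and an upper bound on the curvature.
\end{enumerate}

\begin{thebibliography}{CGT82}

\bibitem[BC99]{BC}
L.~Brandolini and L.~Colzani.
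Localization and convergence of eigenfunction expansions.
\emph{J. Fourier Anal. Appl.}, 5:431--447, 1999.

\bibitem[BR1]{BR1}
\emph{Bochner--Riesz means and the Lusin conjecture on closed manifolds}.
Preprint, arXiv:2612.26928.

\bibitem[BR2]{BR2}
\emph{Sharp bounds and almost everywhere convergence of Bochner--Riesz means
on closed manifolds}. Preprint, arXiv:2612.43414.

\bibitem[CH15]{CH}
Y.~Canzani and B.~Hanin.
Scaling limit for the kernel of the spectral projector and remainder estimates
in the pointwise Weyl law.
\emph{Anal. PDE}, 8:1707--1731, 2015.

\bibitem[CGT82]{CGT}
J.~Cheeger, M.~Gromov, and M.~Taylor.
Finite propagation speed, kernel estimates for functions of the Laplace
operator, and the geometry of complete Riemannian manifolds.
\emph{J. Differential Geom.}, 17:15--53, 1982.

\bibitem[Dim26]{Dimakis}
P.~Dimakis.
Off-diagonal bounds for spectral projector kernels.
Preprint, arXiv:2609.33957, 2026.

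\bibitem[Gal19]{Ga}
J.~Galkowski.
Defect measures of eigenfunctions with maximal $L^\infty$ growth.
\emph{Ann. Inst. Fourier}, 69:1757--1798, 2019.

\bibitem[H\"or68]{Ho68}
L.~H\"ormander.
The spectral function of an elliptic operator.
\emph{Acta Math.}, 121:193--218, 1968.

\bibitem[Kah95]{Kahane}
J.-P.~Kahane.
Le ph\'enom\`ene de Pinsky et la g\'eom\'etrie des surfaces.
\emph{C. R. Acad. Sci. Paris S\'er. I Math.}, 321:1027--1029, 1995.

\bibitem[Kat76]{Kato}
T.~Kato.
\emph{Perturbation theory for linear operators}.
Springer, second edition, 1976.

\bibitem[KTZ07]{KTZ}
H.~Koch, D.~Tataru, and M.~Zworski.
Semiclassical $L^p$ estimates.
\emph{Ann. Henri Poincar\'e}, 8:885--916, 2007.

\bibitem[Pin94]{Pinsky}
M.~A.~Pinsky.
Pointwise Fourier inversion and related eigenfunction expansions.
\emph{Comm. Pure Appl. Math.}, 47:653--681, 1994.

\bibitem[PT97]{PT}
M.~A.~Pinsky and M.~E.~Taylor.
Pointwise Fourier inversion: a wave equation approach.
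\emph{J. Fourier Anal. Appl.}, 3:647--703, 1997.

\bibitem[Saf88]{Saf88}
Yu.~G.~Safarov.
Asymptotic of the spectral function of a positive elliptic operator without
the nontrap condition.
\emph{Funct. Anal. Appl.}, 22:213--223, 1988.

\bibitem[Sog88]{So88}
C.~D.~Sogge.
Concerning the $L^p$ norm of spectral clusters for second-order elliptic
operators on compact manifolds.
\emph{J. Funct. Anal.}, 77:123--138, 1988.

\bibitem[SZ02]{SZ02}
C.~D.~Sogge and S.~Zelditch.
Riemannian manifolds with maximal eigenfunction growth.
\emph{Duke Math. J.}, 114:387--437, 2002.

\bibitem[Tay99]{Ta99}
M.~E.~Taylor.
Pointwise Fourier inversion on tori and other compact manifolds.
\emph{J. Fourier Anal. Appl.}, 5:449--463, 1999.

\bibitem[Tay01]{Ta01}
M.~E.~Taylor.
Eigenfunction expansions and the Pinsky phenomenon on compact manifolds.
\emph{J. Fourier Anal. Appl.}, 7:507--522, 2001.

\bibitem[Wei77]{We}
A.~Weinstein.
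Asymptotics of eigenvalue clusters for the Laplacian plus a potential.
\emph{Duke Math. J.}, 44:883--892, 1977.

\bibitem[Zel92]{Ze92}
S.~Zelditch.
Kuznecov sum formulae and Szeg\H{o} limit formulae on manifolds.
\emph{Comm. Partial Differential Equations}, 17:221--260, 1992.

\end{thebibliography}

\end{document}
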